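\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\numberwithin{equation}{section}

\title{Line spreads of $\cW(2n-1,q)$ for every $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We construct a line spread of the symplectic polar space $\cW(2n-1,q)$
for every odd prime power $q$ and every $n\ge2$. Together with the recent
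theorem of Bartoli, Cossidente, Marino and Pavese for even $q$, this
settles the existence problem for these spreads. It follows that, for
every $q$, the points of $\cW(2n-1,q)$ can be partitioned into totally
isotropic subspaces of vector dimension $k$ if and only if $k\mid 2n$ and
$k\le n$. The essential case is $\cW(5,q)$, where a Segre variety reduces
the problem to covering one conic of $\PG(2,q)$ by conics apolar to its
dual.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The symplectic polar space $\cW(2n-1,q)$ consists of the subspaces of
$\PG(2n-1,q)$ that are totally isotropic for a nondegenerate alternating
form. By a \emph{$(k-1)$-spread} of $\cW(2n-1,q)$ we mean a partition of
its points into totally isotropic subspaces of projective dimension
$k-1$; for $k=2$ we speak of a \emph{line spread}. General references for
spreads and polar spaces are \cite{HT,Thas1981}.

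If isotropy is not required, such a partition exists exactly when
$k\mid2n$, by a theorem of Segre \cite{Segre}. Field reduction \cite{LV}
provides a totally isotropic one when $k\mid n$, and so yields line
spreads for even $n$. Odd $n$ is harder, already for $n=3$. Hering
\cite{Hering1985} found two line spreads of $\cW(5,3)$, and the scarcity
of examples in $\cW(5,q)$ was pointed out by De Winter and Metsch
\cite[Remark~8]{DWM}. Recently Bartoli, Cossidente, Marino and Pavese
\cite[Corollary~3.6]{BCMP} proved that $\cW(2n-1,q)$ has a line spread
for every even $q$ and every $n\ge2$. Their proof uses a quadric whose
polar form is alternating, and is specific to characteristic two. In
subsequent work on Steiner systems in polar spaces, Xu, Feng and Yu
\cite[Section~5]{XFY} list line spreads of $\cW(5,q)$ among the remaining
cases, with examples recorded only for $q=3$ and for even $q$.

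Here we deal with all odd $q$. The outcome is that
\[
\cW(2n-1,q)\ \text{has a line spread for every prime power $q$ and every $n\ge2$}
\]
(Theorem~\ref{thm:main}). This gives the full symplectic analogue of
Segre's theorem: $\cW(2n-1,q)$ has a $(k-1)$-spread if and only if
\[
k\mid 2n\qquad\text{and}\qquad k\le n
\]
(Corollary~\ref{cor:segre}). For even $q$ both statements rest on
\cite{BCMP}. For odd $q$ the proof is independent of that paper.

We do take two ideas from \cite{BCMP}. One is to map onto an auxiliary
plane, with group orbits as fibres, and to lift disjoint conics of that
plane. The other is an induction from rank $n-2$ to rank $n$. Our map is
a different one: it is defined off a Segre variety, and its fibres are
orbits of $\PGL(2,q)$ rather than of a cyclic group. Its advantage is
that a single fibre already splits into totally isotropic lines, unless
it lies over a certain conic. Hence it suffices to cover that conic, and
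no partition of the whole plane is needed. For $q\equiv3\pmod4$ we let
the conics overlap in pairs and keep half of the lines over each of them,
in the spirit of the nest replacement of Baker and Ebert \cite{BakerEbert}.

Line spreads of $\cW(5,q)$ are also of interest in algebraic graph
theory. By \cite[Example~7]{DWM}, the totally isotropic planes through
the lines of such a spread form one class of a perfect two-colouring of
the dual polar graph, with nontrivial eigenvalue $-1$. These colourings
therefore exist for every $q$. For spreads as regular sets of lines in
polar spaces of rank three, see \cite{IR}.

In Section~\ref{sec:reduction} the problem for $\cW(5,q)$ is reduced to
one in the plane. Section~\ref{sec:cover} solves the plane problem and
then passes to arbitrary rank.

\section{A Segre variety and the lifting of conics}\label{sec:reduction}
Until Section~\ref{sec:higher}, $q$ is an odd prime power and $\chi$ is
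the quadratic character of $\F_q$, with $\chi(0)=0$. Let $A=\F_q^2$, and
write $[a,a']$ for the determinant of $a,a'\in A$. On $V=A^3$ consider
the alternating form
\[
\beta(v,w)=[v_2,w_2]-2[v_1,w_3]-2[v_3,w_1].
\]
We identify $V$ with $A\otimes B$, where $B=\F_q^3$ and
$a\otimes b=(b_1a,b_2a,b_3a)$. Then
\begin{equation}\label{eq:tensor}
\beta(a\otimes b,a'\otimes b')=[a,a']\,s(b,b'),\qquad
s(b,b')=b_2b_2'-2b_1b_3'-2b_3b_1'.
\end{equation}
The symmetric form $s$ is nondegenerate, so $\beta$ is nondegenerate and
defines $\cW(5,q)$ in $\PG(V)$.

For $P=(X,Y,Z)\in\F_q^3$ and $v\in V$, put
\[
P\cdot v=Xv_1+Yv_2+Zv_3\in A,\qquad
\mu(v)=\bigl([v_2,v_3],[v_3,v_1],[v_1,v_2]\bigr).
\]
If $v$ is regarded as a $2\times3$ matrix, then $\mu(v)$ is the cross
product of its rows. The matrices of rank one give the Segre variety
$\cS$ of points $\langle a\otimes b\rangle$. If $v$ has rank two, then
$\mu(v)$ spans the kernel of $P\mapsto P\cdot v$. Let $\pi=\PG(2,q)$,
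with coordinates $(X,Y,Z)$; we use the same letter for a point of $\pi$
and for a vector representing it. We obtain a map
\[
\nu:\PG(V)\setminus\cS\longrightarrow\pi,\qquad
\langle v\rangle\longmapsto\langle\mu(v)\rangle .
\]

For $P=(X,Y,Z)\in\pi$, let $B_P=\{b\in B:Xb_1+Yb_2+Zb_3=0\}$. The solid
$\Sigma_P=\PG(A\otimes B_P)$ has equation $P\cdot v=0$. It meets $\cS$ in
a hyperbolic quadric $\cQ_P$, and
\[
\nu^{-1}(P)=\Sigma_P\setminus\cQ_P .
\]
An element $g\in\mathrm{GL}(2,q)$ acts on $V$ by
$gv=(gv_1,gv_2,gv_3)$, and multiplies both $\beta$ and $\mu$ by $\det g$.
Thus $\PGL(2,q)$ preserves $\cW(5,q)$. It acts regularly on each fibre
$\nu^{-1}(P)$, since the points of this fibre are the surjective linear
maps $\F_q^3\to A$ with kernel $\langle P\rangle$, taken up to scalars.

Call a set $U\subseteq\pi$ \emph{liftable} if $\nu^{-1}(U)$ can be
partitioned into totally isotropic lines. A disjoint union of liftable
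sets is liftable. We fix the following conic, point and line of $\pi$:
\[
C:Y^2=XZ,\qquad T=(1,0,0),\qquad h:Z=0 .
\]
The line $h$ is tangent to $C$ at $T$.

\begin{lemma}\label{lem:point}
If $P\in\pi\setminus C$, then $\beta$ is nondegenerate on $\Sigma_P$, and
$\{P\}$ is liftable.
\end{lemma}

\begin{proof}
The space $B_P$ is the $s$-orthogonal complement of $b=(-Z/2,Y,-X/2)$,
and $s(b,b)=Y^2-XZ\ne0$. Hence $s$ is nondegenerate on $B_P$. An
orthogonal basis of $B_P$ identifies $A\otimes B_P$ with $A^2$ in such a
way that $\cQ_P$ has equation $[u_1,u_2]=0$ and $\beta(u,u')$ is a fixed
nonzero multiple of
\[
[u_1,u_1']+d\,[u_2,u_2'],\qquad d\in\F_q^*.
\]
This form is nondegenerate.

A nondegenerate binary quadratic form represents every element of
$\F_q^*$, so we may choose $r,t\in\F_q$ such that $r^2+dt^2$ is a
nonsquare. Define
\[
\theta(u_1,u_2)=(ru_1+dtu_2,\ tu_1-ru_2).
\]
Then $\theta^2=r^2+dt^2$, so $\F_q[\theta]$ is a field of order $q^2$ and
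the lines $\langle u,\theta u\rangle$ partition $\Sigma_P$. They are
totally isotropic, because
\[
[u_1,ru_1+dtu_2]+d\,[u_2,tu_1-ru_2]=dt\,[u_1,u_2]+dt\,[u_2,u_1]=0 .
\]
The nonzero elements of $\F_q[\theta]$ are invertible and act on the
factor $B_P$ only, so they preserve rank. Each of these lines is
therefore contained in $\cQ_P$ or disjoint from it, and those of the
second kind partition $\nu^{-1}(P)$.
\end{proof}

For a quadratic form $F(X,Y,Z)$, let $F_{YY}$ and $F_{XZ}$ be the
coefficients of $Y^2$ and $XZ$, and let $\det F$ be the determinant of
the symmetric matrix $M$ with $F(P)=PMP^{\mathsf T}$. The conic $F=0$ is
\emph{admissible} if it is nondegenerate and
\[
F_{YY}=2F_{XZ}.
\]
In classical terms, this equation says that the conic is apolar to the
dual conic of $C$.

\begin{lemma}\label{lem:conic}
Let $K:F=0$ be an admissible conic. There is a totally isotropic line
$\ell$, disjoint from $\cS$, with the following properties.
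\begin{enumerate}
\item[\rm(i)] The map $\nu$ sends $\ell$ bijectively onto $K$.
\item[\rm(ii)] If $\langle u\rangle,\langle u'\rangle$ are distinct
points of $\ell$, and $\mu(u)=\alpha P$, $\mu(u')=\alpha'P'$ with
$\alpha,\alpha'\in\F_q^*$ and $P,P'\in\F_q^3$, then
\[
\chi(\alpha\alpha')=\chi(-\det F)\,\chi\bigl(F(P-P')\bigr).
\]
\end{enumerate}
Moreover, $K$ is liftable.
\end{lemma}

\begin{proof}
Write $F=\kappa(l_0l_2-l_1^2)$, where $\kappa\in\F_q^*$ and
$l_0,l_1,l_2$ are independent linear forms. If $\gamma$ is the
determinant of these three forms, then $\det F=\kappa^3\gamma^2/4$, so
$\chi(\det F)=\chi(\kappa)$. Define $v,w\in V$ by
\[
P\cdot v=\bigl(l_0(P),l_1(P)\bigr),\qquad
P\cdot w=\bigl(l_1(P),l_2(P)\bigr),
\]
and let $\ell=\langle v,w\rangle$. Comparing coefficients in
$F(P)=\kappa[P\cdot v,P\cdot w]$ gives
\[
F_{YY}=\kappa[v_2,w_2],\qquad
F_{XZ}=\kappa\bigl([v_1,w_3]+[v_3,w_1]\bigr).
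\]
Hence $\kappa\beta(v,w)=F_{YY}-2F_{XZ}=0$, and $\ell$ is totally
isotropic.

In the coordinates $(l_0,l_1,l_2)$, the map $P\mapsto P\cdot(rv+tw)$ has
rows $(r,t,0)$ and $(0,r,t)$. It has rank two for $(r,t)\ne(0,0)$, and in
the same coordinates
\[
\mu(rv+tw)=\gamma\,(t^2,-rt,r^2).
\]
This shows that $\ell\cap\cS=\varnothing$ and proves (i). For
$u=rv+tw$ and $u'=r'v+t'w$ it also gives
\[
F(P-P')=-\frac{\kappa\gamma^2(rt'-r't)^2}{\alpha\alpha'},
\]
which proves (ii). Finally, $\ell$ meets each fibre over $K$ once and
$\PGL(2,q)$ is regular on each fibre. So the lines $g(\ell)$,
$g\in\PGL(2,q)$, partition $\nu^{-1}(K)$.
\end{proof}

A \emph{cover} of $C$ will mean a liftable set $U\subseteq\pi$ such that
\[
C\subseteq U\qquad\text{and}\qquad U\cap h=\{T\}.
\]
The second condition keeps the solids over $h\setminus\{T\}$ available
for dealing with the points of $\cS$.

\begin{theorem}\label{thm:reduction}
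If $C$ has a cover, then $\cW(5,q)$ has a line spread.
\end{theorem}

\begin{proof}
Let $U$ be a cover, let $b_0=(0,0,1)$, and let $L=\PG(A\otimes b_0)$.
Since $s(b_0,b_0)=0$, the line $L$ is totally isotropic. The spaces
$B_P$, $P\in h$, are exactly the two-dimensional subspaces of $B$ through
$b_0$. Hence the sets $\cQ_P\setminus L$, $P\in h$, partition
$\cS\setminus L$, and $\PG(V)$ is the disjoint union
\begin{equation}\label{eq:partition}
\cQ_T\ \cup\
\bigcup_{P\in h\setminus\{T\}}(\Sigma_P\setminus L)\ \cup\
\nu^{-1}(U)\ \cup
\bigcup_{P\in\pi\setminus(U\cup h)}\nu^{-1}(P).
\end{equation}
We split each of these sets into totally isotropic lines.

The quadric $\cQ_T$ is partitioned by the regulus of lines
$\PG(a\otimes B_T)$, $\langle a\rangle\in\PG(A)$, and these are totally
isotropic by \eqref{eq:tensor}. If $P\in h\setminus\{T\}$, then
$P\notin C$, so $\Sigma_P$ carries a polar space $\cW(3,q)$. It has a
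line spread, as seen in the proof of Lemma~\ref{lem:point}, and by
Witt's theorem it has one containing $L$. The other $q^2$ lines of that
spread partition $\Sigma_P\setminus L$. The set $U$ is liftable by
hypothesis. A point outside $U$ is not on $C$, so Lemma~\ref{lem:point}
applies to the remaining fibres in \eqref{eq:partition}.
\end{proof}

\section{A cover of the conic}\label{sec:cover}

All our covers contain one of the conics
\[
E_m:\ 2Y^2+XZ=3mZ^2,\qquad m\in\F_q.
\]
Each $E_m$ is admissible and meets $h$ only in $T$. The conic $E_0$ also
passes through the point $T'=(0,0,1)$ of $C$. We shall use the identity
\begin{equation}\label{eq:quadratic}
\sum_{x\in\F_q}\chi(f(x))=-\chi(a)
\end{equation}
for a squarefree quadratic polynomial $f$ with leading coefficient $a$
\cite[Theorem~5.48]{LN}.

\subsection{Covers by disjoint conics}

Suppose that $3\nmid q$. For $a,b\in\F_q$, consider the conic
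\[
K_{a,b}:\ 3X^2-(a+b)(2Y^2+XZ)+3abZ^2=0 .
\]
For a point $(x,y,1)$ put $\omega=(2y^2+x)/3$. The affine equations of
the two kinds of conics are then
\begin{equation}\label{eq:affine}
E_m:\ \omega=m,\qquad\qquad K_{a,b}:\ x^2=(a+b)\omega-ab .
\end{equation}

\begin{lemma}\label{lem:Kab}
Let $3\nmid q$, let $a$ be zero or a square, and let $6(a+b)$ be a
nonsquare. Then $K_{a,b}$ is admissible and disjoint from $h$. It
contains the point $(y^2,y,1)$ of $C$ if and only if $y^2\in\{a,b\}$.
\end{lemma}

\begin{proof}
On $h$ the equation reads $3X^2=2(a+b)Y^2$, which has no nonzero
solution. At $(y^2,y,1)$ it reads $3(y^2-a)(y^2-b)=0$. The coefficient
condition is clear. A degenerate conic that misses a line consists of a
single point. But $K_{a,b}$ has at least two points, namely
$(a,\pm\sqrt a,1)$ if $a\ne0$, and $(0,0,1)$, $(b/3,0,1)$ if $a=0$. So it
is nondegenerate.
\end{proof}

\begin{theorem}\label{thm:disjoint}
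If $q$ is a power of $3$, or if $q\equiv1\pmod4$, then $C$ has a cover.
\end{theorem}

\begin{proof}
In characteristic three $E_0=C$, so $C$ itself is a cover, by
Lemma~\ref{lem:conic}.

Let $q\equiv1\pmod4$ and $3\nmid q$. By \eqref{eq:quadratic}, the number
of $e\in\F_q$ such that $e$ and $6(1+e)$ are both nonsquares is
\[
\frac14\sum_{e\ne0,-1}\bigl(1-\chi(e)\bigr)\bigl(1-\chi(6)\chi(1+e)\bigr)
=\frac{(q-2)+1+\chi(6)-\chi(6)}4=\frac{q-1}4 .
\]
Fix such an $e$. Lemma~\ref{lem:Kab} applies to $K_{t,et}$ for every
nonzero square $t$, and the affine equation of this conic is
\[
et^2-(1+e)\omega t+x^2=0 .
\]
A point lying on the conics with parameters $t\ne t'$ would satisfy
$x^2=ett'$. A point of $K_{t,et}\cap E_0$ would satisfy $x^2=-et^2$. In
both cases the right-hand side is a nonsquare. Hence
\[
U=E_0\ \cup\bigcup_{\chi(t)=1}K_{t,et}
\]
is a disjoint union of admissible conics, and so is liftable. It meets
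$h$ only in $T$. The points $T,T'$ lie on $E_0$, and every other point
$(y^2,y,1)$ of $C$ lies on the conic with $t=y^2$.
\end{proof}

\subsection{Covers by overlapping conics}

When $q\equiv3\pmod4$, the elements $e$ and $-e$ cannot both be
nonsquares. We use instead a family of conics that covers each point of
its union twice, and lift it with $\PSL(2,q)$ in place of $\PGL(2,q)$.

\begin{theorem}\label{thm:overlap}
Let $q\equiv3\pmod4$, and suppose that $c\in\F_q$ is such that
\begin{equation}\label{eq:five}
2c,\qquad 2+c,\qquad 2-c,\qquad 2-3c,\qquad -2-3c
\end{equation}
are nonzero squares. Then $C$ has a cover.
\end{theorem}

\begin{proof}
Let $K$ be the conic defined by
\[
F=X^2+Z^2+c(2Y^2+XZ).
\]
Here $\det F=c(4-c^2)/2$ is a nonzero square, and $K$ is admissible. Since
$c^2-4$ and $-2c$ are nonsquares, $K$ misses the three lines $Y=0$, $X=0$
and $Z=0$. Since $-1$ is a nonsquare, $X^2+Z^2\ne0$ on $K$, so $K$ also
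misses $E_0$.

Let $D$ be the group of isometries
\[
d_\lambda:(v_1,v_2,v_3)\longmapsto(\lambda^{-1}v_1,v_2,\lambda v_3),
\qquad \chi(\lambda)=1,
\]
of $\beta$. If $\mu(v)=(X,Y,Z)$, then
$\mu(d_\lambda v)=(\lambda X,Y,\lambda^{-1}Z)$. The resulting action of
$D$ on $\pi$ preserves $C$, $E_0$ and the three coordinate lines, and is
semiregular off those lines. Thus the set
\[
U_0=\bigcup_{d\in D}d(K)
\]
is disjoint from $E_0$ and from the coordinate lines. We claim that
$U_0\cup E_0$ is a cover.

Write $2-3c=\rho^2$ and $-2-3c=\sigma^2$, and put $x=(\rho+\sigma)/2$.
Then $x^{-1}=(\rho-\sigma)/2$ and $x^2+x^{-2}=-3c$. Hence $K$ contains
$(x,1,x^{-1})$ and $(-x,1,-x^{-1})$. As $-1$ is a nonsquare, these points
represent both $D$-orbits on $C\setminus\{T,T'\}$. So $U_0\cup E_0$
contains $C$ and meets $h$ only in $T$. It remains to show that $U_0$ is
liftable.

Define the \emph{sign} of a point $\langle u\rangle\in\nu^{-1}(U_0)$ to
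be the quadratic character of the second coordinate of $\mu(u)$. This is
well defined because $\mu$ is homogeneous of degree two. The group $D$
preserves signs, and $g\in\PGL(2,q)$ multiplies them by $\chi(\det g)$.
Put
\[
G=\PSL(2,q)\times D .
\]
For each $D$-orbit $O\subseteq U_0$, the set $\nu^{-1}(O)$ therefore
consists of two regular $G$-orbits, one of each sign. Let $\ell$ be the
line over $K$ given by Lemma~\ref{lem:conic}. We show that $\ell$ meets
each of these two orbits exactly once.

Take $P=(X,1,Z)\in O\cap K$. We have $X\ne\pm Z$, since otherwise
$(2\pm c)X^2=-2c$ would be both a square and a nonsquare. The point
$(\lambda X,1,\lambda^{-1}Z)$ lies on $K$ if and only if
\[
(\lambda^2-1)(\lambda^2X^2-Z^2)=0 .
\]
Exactly two of the four roots are squares, namely $1$ and $\delta Z/X$
for a unique $\delta\in\{1,-1\}$. Hence $O\cap K=\{P,P'\}$, where
$P'=(\delta Z,1,\delta X)$. Now
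\[
P-P'=(X-\delta Z)(1,0,-\delta),\qquad
F(P-P')=(X-\delta Z)^2(2-\delta c),
\]
so $F(P-P')$ is a nonzero square, whereas $-\det F$ is a nonsquare. Both
$P$ and $P'$ have second coordinate $1$. By Lemma~\ref{lem:conic}(ii),
the points of $\ell$ over $P$ and $P'$ have opposite signs.

Thus $\ell$ meets every $G$-orbit in $\nu^{-1}(U_0)$ exactly once. As
these orbits are regular, the totally isotropic lines $g(\ell)$,
$g\in G$, partition $\nu^{-1}(U_0)$.
\end{proof}

To find $c$ we use Hasse's bound for curves of genus one
\cite[Theorem~V.1.1]{Silverman}, in the following form. If
$f\in\F_q[x]$ is squarefree with leading coefficient $a$, and
$S=\sum_x\chi(f(x))$, then $|S|\le2\sqrt q$ when $\deg f=3$, and
$|S+\chi(a)|\le2\sqrt q$ when $\deg f=4$.

\begin{lemma}\label{lem:parameter}
Let $q\equiv3\pmod4$, $3\nmid q$ and $q\notin\{7,19,23\}$. Then there is
$c\in\F_q$ for which the five elements \eqref{eq:five} are nonzero
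squares.
\end{lemma}

\begin{proof}
Put
\[
f_1=2+c,\qquad f_2=2-c,\qquad f_3=2c(2-3c),\qquad f_4=-2c(2+3c),
\]
and let $N$ be the number of $c$ for which all four are nonzero squares.
The substitution $c\mapsto-c$ interchanges $f_1$ with $f_2$ and $f_3$
with $f_4$. If $N>0$, we can therefore choose such a $c$ with
$\chi(2c)=1$, and this $c$ is as required.

For $I\subseteq\{1,2,3,4\}$ let $S_I=\sum_c\prod_{i\in I}\chi(f_i(c))$.
Then
\[
\sum_IS_I=\sum_{c\in\F_q}\ \prod_{i=1}^4\bigl(1+\chi(f_i(c))\bigr).
\]
The zeros of the $f_i$ are $0,\pm2,\pm2/3$. The term $c=0$ equals
$2+2\chi(2)$. The terms $c=2$ and $c=2/3$ vanish, because $f_3(2)=-16$
and $f_2(2/3)f_4(2/3)=-64/9$ are nonsquares. By symmetry, so do the terms
$c=-2$ and $c=-2/3$. Hence
\begin{equation}\label{eq:N}
\sum_IS_I=16N+2+2\chi(2).
\end{equation}

We have $f_3f_4=4c^2(9c^2-4)$, and \eqref{eq:quadratic} gives
\[
S_\varnothing=q,\qquad S_1=S_2=0,\qquad S_3=S_4=\chi(6),\qquad
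S_{12}=1,\qquad S_{34}=-1-\chi(-4)=0 .
\]
A cubic whose roots are in arithmetic progression becomes an odd
polynomial after a translation. As $\chi(-1)=-1$, its character sum is
zero. Using this, with $z=1/c$ in the second line, we get
\begin{align*}
S_{234}=S_{134}&=\sum_{c\ne0}\chi\bigl((2+c)(9c^2-4)\bigr)=\chi(2),\\
S_{124}=S_{123}&=\sum_{z\ne0}\chi\bigl(2(2z-3)(4z^2-1)\bigr)=-\chi(6).
\end{align*}
By Hasse's bound, each of $S_{13},S_{14},S_{23},S_{24}$ is at least
$-2\sqrt q$, and
\[
S_{1234}=1+\sum_{c\in\F_q}\chi\bigl((4-c^2)(9c^2-4)\bigr)\ge2-2\sqrt q .
\]
Substitution in \eqref{eq:N} yields
\[
16N\ge q+1-10\sqrt q ,
\]
which is positive for $q\ge100$. Nine values of $q$ remain, all prime.
For each of them the table gives $c$ and a square root of each element of
\eqref{eq:five}.
\[
\begin{array}{c|rrrrrrrrr}
q            &11&31&43&47&59&67&71&79&83\\
c            &10& 5&29& 7&33&45&36&65&62\\ \hline
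\sqrt{2c}    & 3&14&12&22&19&31& 1&29&37\\
\sqrt{2+c}   & 1&10&17& 3&25&28&31&15& 8\\
\sqrt{2-c}   & 5&11& 4&18&21&15&26& 4&40\\
\sqrt{2-3c}  & 4& 7& 1&13&27& 1& 6&26&27\\
\sqrt{-2-3c} & 1&13&13&20&28& 8&23&35&12
\end{array}
\]
This proves the lemma.
\end{proof}

\subsection{Three small fields}

For the three remaining fields we return to disjoint conics.

\begin{theorem}\label{thm:small}
If $q\in\{7,19,23\}$, then $C$ has a cover.
\end{theorem}

\begin{proof}
Let $U$ be the union of $E_m$ and the conics $K_{a,b}$ specified below.
\[
\begin{array}{c|c|l|l}
q&m&\text{pairs }\{a,b\}&\text{nonzero squares}\\ \hline
7&3&\{0,4\},\{1,1\},\{2,6\}&1,2,4\\[2pt]
19&0&\{1,1\},\{7,7\},\{4,9\},&1,4,5,6,7,9,11,16,17\\
  & &\{11,11\},\{5,17\},\{6,16\}&\\[2pt]
23&1&\{2,9\},\{16,18\},\{0,7\},\{3,14\},&1,2,3,4,6,8,9,12,13,16,18\\
  & &\{4,17\},\{6,13\},\{8,12\}&
\end{array}
\]
Every pair satisfies the hypotheses of Lemma~\ref{lem:Kab}. For each $q$,
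zero and all nonzero squares occur among $m$ and the entries of the
pairs. Since $E_m$ contains $T$ and the points $(y^2,y,1)$ with $y^2=m$,
we have $C\subseteq U$ and $U\cap h=\{T\}$. It remains to check that the
conics are pairwise disjoint.

By \eqref{eq:affine}, their affine parts are the preimages of the lines
\[
\omega=m\qquad\text{and}\qquad \xi=(a+b)\omega-ab
\]
under the map $(x,y)\mapsto(\omega,\xi)=\bigl((2y^2+x)/3,\ x^2\bigr)$. A
point $(\omega,\xi)$ has no preimage if $\xi$ is a nonsquare, or if
$\xi=x^2$ and both elements $(3\omega\pm x)/2$ are nonsquares. We verify
that one of these holds at every point common to two of the lines.

For $q=7$ the four lines are distinct and pass through $(3,5)$, and $5$
is a nonsquare.

For $q=19$ the lines of the last three pairs are distinct and parallel.
The other intersection points $(\omega,\xi)$ are as follows.
\[
\begin{array}{c|cccccc}
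 &\{1,1\}&\{7,7\}&\{4,9\}&\{11,11\}&\{5,17\}&\{6,16\}\\ \hline
\omega=0&(0,18)&(0,8)&(0,2)&(0,12)&(0,10)&(0,18)\\
\{1,1\}& &(4,7)^*&(17,14)&(6,11)^*&(8,15)&(0,18)\\
\{7,7\}& & &(13,0)^*&(9,1)^*&(14,14)&(13,0)^*\\
\{4,9\}& & & &(1,15)&(16,1)^*&(13,0)^*
\end{array}
\]
In the unstarred entries $\xi$ is a nonsquare. At $(4,7)$, $(6,11)$,
$(13,0)$, $(9,1)$ and $(16,1)$, the values of $(3\omega\pm x)/2$ are
$\{2,10\}$, $\{3,15\}$, $\{10\}$, $\{13,14\}$ and $\{14,15\}$,
respectively, all nonsquares.

For $q=23$ the lines of the first two pairs are distinct and parallel.
Those of the last five pairs are distinct and pass through $(18,11)$, and
$11$ is a nonsquare. The other intersection points are as follows.
\[
\begin{array}{c|ccccccc}
 &\{2,9\}&\{16,18\}&\{0,7\}&\{3,14\}&\{4,17\}&\{6,13\}&\{8,12\}\\ \hline
\omega=1&(1,16)^*&(1,22)&(1,7)&(1,21)&(1,22)&(1,10)&(1,16)^*\\
\{2,9\}& & &(16,20)&(4,3)^*&(5,14)&(19,7)&(1,16)^*\\
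\{16,18\}& & &(3,21)&(5,20)&(1,22)&(14,4)^*&(17,14)
\end{array}
\]
Again $\xi$ is a nonsquare in the unstarred entries. At $(1,16)$, $(4,3)$
and $(14,4)$, the values of $(3\omega\pm x)/2$ are $\{11,15\}$,
$\{14,21\}$ and $\{20,22\}$, respectively, all nonsquares.

In each case $U$ is a disjoint union of admissible conics, and is
liftable by Lemma~\ref{lem:conic}.
\end{proof}

All odd prime powers have now been treated.

\begin{theorem}\label{thm:rank3}
For every odd prime power $q$, the polar space $\cW(5,q)$ has a line
spread.
\end{theorem}

\begin{proof}
The conic $C$ has a cover by Theorem~\ref{thm:disjoint} if $3\mid q$ or
$q\equiv1\pmod4$, by Theorem~\ref{thm:small} if $q\in\{7,19,23\}$, and by
Theorem~\ref{thm:overlap} and Lemma~\ref{lem:parameter} otherwise. Now
apply Theorem~\ref{thm:reduction}.
\end{proof}

\subsection{Higher dimensions}\label{sec:higher}

From here on $q$ is an arbitrary prime power. We first recall field
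reduction. If $\beta$ is a nondegenerate alternating form on a vector
space over $\F_{q^m}$, then its composite with the trace to $\F_q$ is a
nondegenerate alternating form over $\F_q$, and totally isotropic
subspaces remain totally isotropic. Hence
\begin{equation}\label{eq:fieldred}
\text{a $(j-1)$-spread of $\cW(2r-1,q^m)$ gives a $(jm-1)$-spread of
$\cW(2rm-1,q)$.}
\end{equation}

The next statement is a version of the inductive step of
\cite[Section~3.3]{BCMP} that works in every characteristic.

\begin{theorem}\label{thm:extension}
Let $n\ge4$. If $\cW(2n-5,q)$ has a line spread, then so has
$\cW(2n-1,q)$.
\end{theorem}

\begin{proof}
We use vector dimensions. Let $V$ be the underlying symplectic space of
dimension $2n$, and let $L$ be a totally isotropic $2$-space. Then
$L^\perp/L$ is a nondegenerate symplectic space of dimension $2n-4$
inside the $(2n-2)$-space $V/L$. Give $V/L$ a structure of
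$\F_{q^2}$-vector space in which $L^\perp/L$ is a subspace. Take the
one-dimensional $\F_{q^2}$-subspaces not contained in $L^\perp/L$,
together with a totally isotropic line spread of $L^\perp/L$. These
$2$-spaces partition the nonzero vectors of $V/L$. Their preimages are
$4$-spaces $\Sigma\supset L$, and the sets $\Sigma\setminus L$ partition
$V\setminus L$.

If $\Sigma\subseteq L^\perp$, then $\Sigma$ is totally isotropic.
Otherwise $\Sigma\cap L^\perp=L$ and $\Sigma+L^\perp=V$. The radical of
$\Sigma$ then lies in $L$, so it is orthogonal to $\Sigma+L^\perp=V$ and
must be zero. In either case $\Sigma$ has a totally isotropic line spread
containing $L$. In the first case any line spread through $L$ will do;
in the second, use \eqref{eq:fieldred} with $j=r=1$, $m=2$, and Witt's
theorem. The union of these spreads is a line spread of $\cW(2n-1,q)$.
\end{proof}

\begin{theorem}\label{thm:main}
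For every prime power $q$ and every $n\ge2$, the polar space
$\cW(2n-1,q)$ has a line spread.
\end{theorem}

\begin{proof}
The case $n=2$ follows from \eqref{eq:fieldred}. The case $n=3$ is
Theorem~\ref{thm:rank3} for odd $q$, and is contained in
\cite[Corollary~3.6]{BCMP} for even $q$. Theorem~\ref{thm:extension} then
gives all larger $n$.
\end{proof}

Since Theorem~\ref{thm:main} holds over all finite fields, it also
decides the existence of spreads by subspaces of any dimension.

\begin{corollary}\label{cor:segre}
Let $q$ be a prime power and let $n,k\ge1$. Then $\cW(2n-1,q)$ has a
$(k-1)$-spread if and only if $k\mid2n$ and $k\le n$.
\end{corollary}

\begin{proof}
If such a spread exists, then $q^k-1$ divides $q^{2n}-1$, so $k\mid 2n$;
and $k\le n$ because the polar space has rank $n$. Conversely, assume
both conditions. If $k\mid n$, apply \eqref{eq:fieldred} to the partition
of $\cW(2n/k-1,q^k)$ into points. Otherwise $k=2m$, where $m\mid n$ and
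$n/m\ge2$. By Theorem~\ref{thm:main}, $\cW(2n/m-1,q^m)$ has a line
spread, and \eqref{eq:fieldred} turns it into a $(k-1)$-spread of
$\cW(2n-1,q)$.
\end{proof}

\end{document}
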